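# Unconditional omega results for counts of cubic and higher degree fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the error term in the Davenport–Heilbronn theorem for cubic fields of either signature is $\Omega(X^{2/27-\varepsilon})$, whichever secondary terms are subtracted. The result needs neither the Generalized Riemann Hypothesis nor local conditions. For counts with splitting conditions modulo $m$, we show unconditionally that an error term $O(m^\omega X^\theta)$ requires $2\theta+\omega\ge 1$. Cho, Fiorilli, Lee and Södergren had obtained $\theta+\omega\ge\frac12$, for prime $m$ and under GRH. Finally, we show that in every degree $d\ge3$, Bhargava's conjectural count of $S_d$-fields with local conditions cannot hold with a square-root error term.

## 1. Introduction

Let $\mathcal F^\pm(X)$ be the set of isomorphism classes of non-Galois cubic fields $K$ with $0<\pm D_K<X$, and let $N^\pm(X)$ be its size. Davenport and Heilbronn [DH] found the asymptotic order of $N^\pm(X)$, and Belabas, Bhargava and Pomerance [BBP] obtained a power saving. Confirming a conjecture of Roberts [Rob], Bhargava–Shankar–Tsimerman [BST] and Taniguchi–Thorne [TT2] proved that
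$$N^\pm(X)=C_1^\pm X+C_2^\pm X^{5/6}+O_\varepsilon(X^{\theta+\varepsilon})\tag{1.1}$$
for some $\theta<\frac56$, with explicit constants $C_1^\pm>0>C_2^\pm$. Bhargava, Taniguchi and Thorne [BTT] reached $\theta=\frac23$. Ahlquist [A2] has recently gone below $\frac23$, and under GRH he obtains $\theta=\frac12$ for the smoothed count.

For squarefree $m$, let $T=(T_p)_{p\mid m}$ prescribe a splitting type at each $p\mid m$, and let $N_m^\pm(X,T)$ count the fields in $\mathcal F^\pm(X)$ of type $T$. The corresponding estimate is
$$E_m^\pm(X,T):=N_m^\pm(X,T)-A_m^\pm(T)X-B_m^\pm(T)X^{5/6}\ll_\varepsilon m^\omega X^{\theta+\varepsilon},\tag{1.2}$$
where $\omega\ge0$ and the constants are recalled in Section 2. The pair $\theta=\omega=\frac23$ is admissible [BTT].

Much less has been published in the opposite direction. Cho, Fiorilli, Lee and Södergren [CFLS] proved under GRH that if (1.2) holds for all prime $m$, then $\theta+\omega\ge\frac12$. Ahlquist [A1] proved the function field analogue. This inequality places no restriction on $\theta$ once $\omega\ge\frac12$, so it says nothing about (1.1). To our knowledge, no unconditional lower bound by a positive power of $X$ was known for the error term in (1.1). Our main result gives one.

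**Theorem 1.1.** *Fix $\varepsilon>0$ and a sign. Let $M$ be a smooth function on $[1,\infty)$ such that, for some $A$, we have $M^{(j)}(x)\ll_j x^{A-j}$ for all $j\ge0$. Put $E(x)=N^\pm(x)-M(x)$. There is a constant $H_0$ such that, uniformly for $H_0\le H\le X^{2/9-\varepsilon}$,*
$$\frac1X\int_X^{2X}|E(x+H)-E(x)|^2\,dx\gg\frac{H^{2/3}}{\log H}.$$
*In particular, $X^{-1}\int_X^{3X}|E(x)|^2dx\gg X^{4/27-\varepsilon}$ for all large $X$. Every admissible $\theta$ in (1.1), or in (1.2) with any $\omega$, satisfies $\theta\ge\frac2{27}$.*

**Remark 1.2.** The function $M$ may be any finite linear combination of terms $x^\rho(\log x)^k$ with $\rho\in\mathbb C$. Thus no further secondary terms can account for the error. The theorem also holds, with the same proof, if cyclic cubic fields are included. Cohn's count of cyclic fields [C] shows that the totally real error terms with and without them cannot both be $o(X^{1/2})$, but it does not decide which one is large. The computations in [CFLS] suggest that the true exponent in (1.1) is $\frac12$, and we fall well short of this.

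The irregularity in Theorem 1.1 comes from totally ramified primes. If $q\ge5$ is prime and $q^2\mid D_K$, then $-3D_K/q^2$ is a square modulo $q$. As a result, $e(D_K/q^3)$ has a mean value of size $q^{-5/2}$. We prove this for $q$ up to a power of $X$. The frequencies $q^{-3}$ are close to $0$, so each of them is visible in the counting function itself. Deducing irregularity from large exponential sums goes back to Roth [Ro]; see also Harper and Soundararajan [HS].

Our second result removes GRH from the inequality of [CFLS], at the cost of allowing two primes in the modulus. For general moduli it gives a stronger inequality.

**Theorem 1.3.** *Fix $\varepsilon>0$ and a sign, and let $X$ be sufficiently large.*

(i) *There exist a squarefree $m\le X^{1/2+\varepsilon}$, a type $T$ and $x\in[X,2X]$ such that $|E_m^\pm(x,T)|\ge X^{1/2-\varepsilon}$. Hence, if (1.2) holds for all squarefree $m$, then*
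$$2\theta+\omega\ge1.$$

(ii) *There exist a product $m\le X^{1+\varepsilon}$ of two distinct primes and a type $T$ such that $|E_m^\pm(X,T)|\ge X^{1/2-\varepsilon}$. Hence, if (1.2) holds for all such $m$, then $\theta+\omega\ge\frac12$.*

For $\theta<\frac12$, part (i) doubles the lower bound for $\omega$. The pair $(\theta,\omega)=(\frac12,0^+)$ suggested in [CFLS] lies on the boundary of both inequalities. If only prime moduli are allowed, the inequality of [CFLS] remains conditional.

The proof of (i) uses only the functional equation of $\zeta_K$, so it applies in any degree. Fix $d\ge3$ and a signature. Let $N_m(X,T)$ count the $S_d$-fields of degree $d$ and this signature with $|D_K|<X$ and type $T$. Bhargava [Bh] conjectured that
$$N_m(X,T)\sim CX\prod_{p\mid m}\delta_p(T_p),$$
where $C>0$ and the $\delta_p$ are explicit probability distributions on splitting types. We need only one property of them: each unramified type has $\delta_p$-mass $|\mathcal C|/d!+O(1/p)$, where $\mathcal C\subset S_d$ is the corresponding conjugacy class.

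**Theorem 1.4.** *Let $d\ge3$, let $C>0$, and let $(\delta_p)$ be any probability distributions with this property. For every $\varepsilon>0$ and all large $X$, there exist a squarefree $m\le X^{1/2+\varepsilon}$, a type $T$ and $x\in[X,2X]$ such that*
$$\Big|N_m(x,T)-Cx\prod_{p\mid m}\delta_p(T_p)\Big|\ge X^{2/3-\varepsilon}.$$
*Hence an error term $O(m^\omega X^{\theta+\varepsilon})$ in Bhargava's conjecture, with $\omega\ge0$, requires $2\theta+\omega\ge\frac43$.*

**Remark 1.5.** For $d=3$ and $d=4$, this is explained by the known secondary terms of order $X^{5/6}$; see [ShT] for $d=4$. For $d\ge5$ the result appears to be new, and for $d\ge6$ it does not presuppose the conjectured asymptotic. The obstruction is a pole at $\frac13$ in the expected value of $\zeta_K$, which comes from the cubic invariant of $S_d$. For $d=3$, the cancellation of this pole against Roberts' term was noticed in the study of the Ratios Conjecture in [CFLS, §5]. The double pole that we use for Theorem 1.3(i) also appears there.

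## 2. Background

We write $e(x)=e^{2\pi ix}$ and $\widetilde W(s)=\int_0^\infty W(y)y^{s-1}dy$. The number of prime factors of $n$ is $\nu(n)$.

If $p$ has splitting type $T$ in $K$, with residue degrees $f_i$, then the Euler factor of $\zeta_K(w)$ at $p$ is $Z_T(p^{-w})$, where $Z_T(z)=\prod_i(1-z^{f_i})^{-1}$. For cubic fields, put $v=p^{-1/3}$ and consider the following weights.

| $T$ | $Z_T(z)^{-1}$ | first weight | second weight |
|---|---|---|---|
| $(111)$ | $(1-z)^3$ | $1/6$ | $(1+v)^3/6$ |
| $(12)$ | $(1-z)(1-z^2)$ | $1/2$ | $(1+v)(1+v^2)/2$ |
| $(3)$ | $1-z^3$ | $1/3$ | $(1+v^3)/3$ |
| $(1^21)$ | $(1-z)^2$ | $v^3$ | $v^3(1+v)^2$ |
| $(1^3)$ | $1-z$ | $v^6$ | $v^6(1+v)$ |

Let $\alpha_p$ and $\beta_p$ be the probability distributions proportional to the first and second weights. The constants in (1.2) are
$$A_m^\pm(T)=C_1^\pm\prod_{p\mid m}\alpha_p(T_p),\qquad B_m^\pm(T)=C_2^\pm\prod_{p\mid m}\beta_p(T_p).$$

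Let $V$ be the space of binary cubic forms $f=ax^3+bx^2y+cxy^2+dy^3$, with the action $(\gamma f)(x,y)=(\det\gamma)^{-1}f((x,y)\gamma)$ of $\mathrm{GL}_2$ and the discriminant
$$\Delta(f)=b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd.$$
For $g=(a',b',c',d')$, the pairing $[f,g]=da'-\frac13cb'+\frac13bc'-ad'$ is $\mathrm{SL}_2$-invariant. The dual lattice of $V(\mathbb Z)$ is $V^*=\{g\in V(\mathbb Z):3\mid b',\ 3\mid c'\}$. For a function $\phi$ on $V(\mathbb Z/N\mathbb Z)$ and $g\in V^*$, put
$$\widehat\phi(g)=N^{-4}\sum_{f\bmod N}\phi(f)\,e([f,g]/N).$$
We use four known results.

**(F1) Cubic rings** [BST, §§2–4]. The $\mathrm{GL}_2(\mathbb Z)$-classes in $V(\mathbb Z)$ correspond bijectively to cubic rings $R(f)$. The discriminant of $R(f)$ is $\Delta(f)$, and its automorphism group is $\mathrm{Stab}(f)$.

The ring $R(f)$ is nonmaximal at $p$ if and only if $p\mid f$, or $f$ is equivalent to a form with $p^2\mid a$ and $p\mid b$. In the second case, $R(f)$ has index $p$ in another cubic ring. The subrings of index $p$ in $R(f)$ correspond to the zeros of $f$ in $\mathbb P^1(\mathbb F_p)$.

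We let $\Psi_p$ be the indicator function of nonmaximality at $p$, and put $\Psi_\ell=\prod_{p\mid\ell}\Psi_p$ for squarefree $\ell$. This function is defined modulo $\ell^2$ and is supported on $\ell^2\mid\Delta(f)$. The set $\mathcal U_p\subset V(\mathbb Z_p)$ of maximal forms has measure $(1-p^{-2})(1-p^{-3})$.

**(F2) Uniformity** [TT2, Lemma 3.4]. For squarefree $r$, the number of classes with $0<|\Delta(f)|\le Z$ and $r^2\mid\Delta(f)$ is $O(6^{\nu(r)}Z/r^2)$.

**(F3) The functional equation** (Shintani, F. Sato; see [TT1, Theorems 1.2 and 4.3]). Let $\phi$ be a $\mathrm{GL}_2(\mathbb Z)$-invariant function on $V(\mathbb Z/N\mathbb Z)$. The series
$$\xi^\pm(s,\phi)=\sum_{\substack{f\in \mathrm{GL}_2(\mathbb Z)\backslash V(\mathbb Z)\\ \pm\Delta(f)>0}}\frac{\phi(f)}{|\mathrm{Stab}(f)|}\,|\Delta(f)|^{-s}$$
continues to $\mathbb C$, with at most simple poles at $1$ and $\frac56$ and with polynomial growth in vertical strips. Moreover, $N^{-4s}\xi^\pm(1-s,\phi)$ is a linear combination of the two analogous series formed with $\widehat\phi$ on $\mathrm{SL}_2(\mathbb Z)\backslash V^*$. The coefficients are independent of $N$ and $\phi$, and grow polynomially on each vertical line in $\operatorname{Re}s>1$.

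**(F4) Equidistribution** ([DH]; see [BST, §§5 and 8]). Let $f_K$ be the form attached to $\mathcal O_K$. If $\phi$ is a fixed $\mathrm{GL}_2(\mathbb Z)$-invariant function modulo a power of the prime $q$, then
$$\lim_{X\to\infty}\frac1X\sum_{K\in\mathcal F^\pm(X)}\phi(f_K)=\frac{C_1^\pm}{\operatorname{vol}(\mathcal U_q)}\int_{\mathcal U_q}\phi(f)\,df .$$
This is Davenport's count of forms with congruence conditions, sieved by means of (F2).

## 3. An exponential sum over cubic discriminants

Fix a sign, and fix a real $W\in C_c^\infty((1,2))$ with $\widetilde W(1)=1$ and $\widetilde W(\frac56)=0$. For a prime $q\ge5$, define
$$S_q(X)=\sum_{K\in\mathcal F^\pm(2X)}e\Big(\frac{D_K}{q^3}\Big)W\Big(\frac{|D_K|}X\Big),\qquad \mathfrak g_q=\sum_{t\bmod q}e\Big(\frac{-3t^2}q\Big).$$
Note that $|\mathfrak g_q|=\sqrt q$.

**Proposition 3.1.** *Uniformly for primes $q\ge5$ and $X\ge2$,*
$$S_q(X)=C_1^\pm\,\frac{\mathfrak g_q-1}{q^3-1}\,X+O_\varepsilon\big(q^2X^{2/3+\varepsilon}\big).$$

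The sieve that we use follows [TT2] and [BTT]. The new local input is Lemma 3.4. We first extend (F2) to fourth powers.

**Lemma 3.2.** *Let $r,s$ be coprime squarefree integers prime to $6$. The number $n(Z;r,s)$ of classes with $0<|\Delta(f)|\le Z$ and $r^2s^4\mid\Delta(f)$ satisfies*
$$n(Z;r,s)\ll 6^{\nu(r)}20^{\nu(s)}\frac Z{r^2s^4}.$$

*Proof.* We use induction on $\nu(s)$, starting from (F2). Let $p\nmid 6rs$. If $p^4\mid\Delta(f)$, then $R(f)$ is nonmaximal at $p$, since a maximal cubic ring has $p^3\nmid\Delta$. So either $f=pf'$, or $R(f)$ has index $p$ in a ring $R(f')$ with $p^2\mid\Delta(f')$. The ring $R(f')$ has at most $3$ subrings of index $p$ unless $p\mid f'$, in which case it has $p+1$. Therefore
$$n(Z;r,ps)\le n(Z/p^4;r,s)+3\,n(Z/p^2;pr,s)+(p+1)\,n(Z/p^6;r,s).$$
Since $1+18+(p+1)p^{-2}\le20$, the induction closes. ∎

The next lemma is a weak form of an exact formula in [TT1]. We include a proof, based on the sieve identity of [BST].

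**Lemma 3.3.** *For $p\ge5$, the Fourier transform of $\Psi_p$ modulo $p^2$ satisfies*
$$\widehat\Psi_p(g)\ll p^{-5}\mathbf 1_{p^2\mid\Delta(g)}+p^{-3}\mathbf 1_{p^4\mid\Delta(g)}+p^{-2}\mathbf 1_{p^2\mid g}.$$

*Proof.* For $P\in\mathbb P^1(\mathbb F_p)$, let $\Lambda_P$ be the lattice of forms satisfying $p^2\mid a$ and $p\mid b$ after $P$ is moved to $(1:0)$ by $\mathrm{SL}_2(\mathbb Z)$. Put $\Lambda_P'=\Lambda_P\cap pV(\mathbb Z)$. A form not divisible by $p$ lies in at most one $\Lambda_P$, so
$$\Psi_p=\mathbf 1_{pV(\mathbb Z)}+\sum_P\big(\mathbf 1_{\Lambda_P}-\mathbf 1_{\Lambda'_P}\big).$$
The Fourier transform of the indicator of a lattice is the indicator of its annihilator divided by the index. For $P=(1:0)$, the lattices $pV(\mathbb Z)$, $\Lambda_P$, $\Lambda_P'$ have indices $p^4$, $p^3$, $p^5$. Their annihilators modulo $p^2$ are
$$\{p\mid g\},\qquad\{p^2\mid a',\ p^2\mid b',\ p\mid c'\},\qquad\{p\mid a',\ p\mid b',\ p\mid c'\}.$$
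On the first two we have $p^4\mid\Delta(g)$, and on the third $p^2\mid\Delta(g)$.

If $p\nmid g$, then only a point $P$ that is a triple root of $g$ modulo $p$ can contribute, and there is at most one. If $p\mid g$ and $p^2\nmid g$, then $\Lambda_P$ contributes only when $P$ is a multiple root of $g/p$. Again there is at most one such $P$, and the total is $O(p^{-3})$. If $p^2\mid g$, the total is $O(p^{-2})$. ∎

**Lemma 3.4.** *Let $q\ge5$ be prime, and let $\phi_q(f)=(1-\Psi_q(f))\,e(\Delta(f)/q^3)$, a function modulo $q^3$. Then*
$$\widehat\phi_q(g)\ll q^{-6}+q^{-4}\mathbf 1_{q^2\mid\Delta(g)}+q^{-2}\mathbf 1_{q^4\mid\Delta(g)},\qquad\text{and}\qquad\frac{\widehat\phi_q(0)}{\operatorname{vol}(\mathcal U_q)}=\frac{\mathfrak g_q-1}{q^3-1}.$$

*Proof.* Put $F(f)=\Delta(f)+[f,g]$, so that $\widehat\phi_q(g)=\int_{\mathcal U_q}e(F(f)/q^3)\,df$. Define $f^\sharp$ by $\nabla\Delta(f)\cdot h=[h,f^\sharp]$. The map $f\mapsto f^\sharp$ is $\mathrm{SL}_2$-equivariant.

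The set $\mathcal U_q$ is stable under $f\mapsto f+q^2h$. Averaging over these shifts shows that only *critical* classes $f_0\bmod q$ contribute, namely those with $\nabla F(f_0)\equiv0\pmod q$. This condition says that $f_0^\sharp\equiv-g\pmod q$.

Let $Q_{f_0}(h)$ be the quadratic part of $\Delta(f_0+h)$, and let $k$ be its rank modulo $q$. For a critical class,
$$F(f_0+qh)\equiv F(f_0)+q^2\big(q^{-1}\nabla F(f_0)\cdot h+Q_{f_0}(h)\big)\pmod{q^3}.$$
The usual bound for quadratic Gauss sums gives
$$\Big|\int_{f_0+qV(\mathbb Z_q)}e(F(f)/q^3)\,df\Big|\le q^{-4-k/2}.\tag{3.1}$$
Maximal forms are nonzero modulo $q$, so there are three cases.

*Distinct roots.* The whole class lies in $\mathcal U_q$. Over $\overline{\mathbb F}_q$, the form $f_0$ is $\mathrm{SL}_2$-equivalent to $ax^3+dy^3$ with $ad\ne0$. At that point
$$Q(h)=-27\big(d^2h_a^2+4ad\,h_ah_d+a^2h_d^2\big)+18ad\,h_bh_c,$$
which has rank $4$. These critical points are therefore isolated solutions of four cubic equations, and by Bézout's theorem there are at most $81$ of them. By (3.1) they contribute $O(q^{-6})$.

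*A double root that is not triple.* Move the root to $(1:0)$, so that $a\equiv b\equiv0$ and $c\not\equiv0\pmod q$. Then $\nabla\Delta(f_0)\equiv(-4c^3,0,0,0)$, so $f_0^\sharp\equiv4c^3y^3$. Thus $g$ has a triple root modulo $q$, which implies $q^2\mid\Delta(g)$. Moreover, $g$ determines the double root of $f_0$ and the value of $c^3$. So there are at most $3q$ critical classes. For each of them,
$$Q_{f_0}(h)\equiv c^2h_b^2-12c^2h_ah_c-27d^2h_a^2+18cd\,h_ah_b$$
has rank at least $2$, and (3.1) is at most $q^{-5}$. The nonmaximal part of the class is given by $q^2\mid a$ and has measure $q^{-5}$. The total contribution is at most $6q^{-4}$.

*A triple root.* Here $f_0^\sharp\equiv0$, so $q\mid g$ and $q^4\mid\Delta(g)$. These classes have total measure $(q^2-1)q^{-4}$, and they contribute at most $q^{-2}$. This proves the first assertion.

When $g=0$, only the third case occurs. Indeed, in the first case $[f_0,f_0^\sharp]=4\Delta(f_0)\not\equiv0$, and in the second $f_0^\sharp\equiv 4c^3y^3\not\equiv0$. The maximal forms with a triple root at $(1:0)$ are $(qa_1,qb_1,qc_1,d)$ with $q\nmid a_1d$. They have measure $(q-1)^2q^{-5}$ and satisfy $\Delta\equiv-3q^2(3a_1d)^2\pmod{q^3}$. There are $q+1$ choices for the root, so
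$$\widehat\phi_q(0)=\frac{(q+1)(q-1)^2}{q^5}\cdot\frac{\mathfrak g_q-1}{q-1}.$$
Dividing by $(1-q^{-2})(1-q^{-3})$ gives the second assertion. ∎

*Proof of Proposition 3.1.* The claim is trivial if $q>X^{1/6}$, so assume that $L:=X^{1/3}q^{-2}\ge1$. For squarefree $\ell$ prime to $q$, put $\phi=\phi_q\Psi_\ell$ and
$$\Sigma_\ell=\sum_{f\in\mathrm{GL}_2(\mathbb Z)\backslash V(\mathbb Z)}\frac{\phi(f)}{|\mathrm{Stab}(f)|}\,W\Big(\frac{\pm\Delta(f)}X\Big).$$
The function $\phi$ is $\mathrm{GL}_2(\mathbb Z)$-invariant and is defined modulo $N=q^3\ell^2$. We apply Mellin inversion, move the contour to $\operatorname{Re}s=-\varepsilon$, and use (F3). The pole at $\frac56$ is cancelled by the zero of $\widetilde W$. Writing $\rho_\ell$ for the residue of $\xi^\pm(s,\phi)$ at $s=1$, we obtain
$$\Sigma_\ell=\rho_\ell X+O_\varepsilon\Big(N^{4+4\varepsilon}\sum_{\substack{g\in\mathrm{SL}_2(\mathbb Z)\backslash V^*\\ \Delta(g)\ne0}}\frac{|\widehat\phi(g)|}{|\Delta(g)|^{1+\varepsilon}}\Big).\tag{3.2}$$

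By the Chinese remainder theorem, $\widehat\phi(g)$ is the product of the local transforms, each evaluated at a unit multiple of $g$. We bound these by Lemmas 3.3 and 3.4, and trivially by $1$ at the primes $2$ and $3$.

Expanding the product gives at most $3^{\nu(\ell)+1}$ terms. Each is supported on a set of the form $\{r^2s^4\mid\Delta(g),\ t^2\mid g\}$, with $r,s,t$ squarefree, pairwise coprime and prime to $6$. Divide $g$ by $t^2$, and apply Lemma 3.2 and partial summation. The sum of $|\Delta(g)|^{-1-\varepsilon}$ over such a set is then $O_\varepsilon(20^{\nu(rs)}r^{-2}s^{-4}t^{-8})$. Hence the sum in (3.2) is
$$\ll_\varepsilon\ell^\varepsilon\big(q^{-6}+q^{-4-2}+q^{-2-4}\big)\prod_{\substack{p\mid\ell\\p\ge5}}\big(p^{-5-2}+p^{-3-4}+p^{-2-8}\big)\ll_\varepsilon q^{-6}\ell^{-7+2\varepsilon}.$$
After renaming $\varepsilon$, we have
$$\Sigma_\ell=\rho_\ell X+O_\varepsilon\big((q^6\ell)^{1+\varepsilon}\big).\tag{3.3}$$

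On the other hand, (F2) gives $\Sigma_\ell\ll_\varepsilon X\ell^{-2+\varepsilon}$. Letting $X\to\infty$ in (3.3) shows that $\rho_\ell\ll_\varepsilon\ell^{-2+\varepsilon}$, uniformly in $q$. We use (3.3) for $\ell\le L$ and these two bounds for $\ell>L$. With $\rho=\sum_{q\nmid\ell}\mu(\ell)\rho_\ell$, this gives
$$\sum_{q\nmid\ell}\mu(\ell)\Sigma_\ell=\rho X+O_\varepsilon\big(X^\varepsilon(q^6L^2+X/L)\big)=\rho X+O_\varepsilon\big(q^2X^{2/3+\varepsilon}\big).\tag{3.4}$$

The left side of (3.4) is a sum over maximal cubic rings. The non-Galois fields contribute $S_q(X)$, and the cyclic fields contribute $O(X^{1/2})$ by [C]. The rings $\mathbb Z\times\mathcal O_F$ with $F$ quadratic contribute
$$\tfrac12\sum_De(D/q^3)\,W(\pm D/X),$$
where $D$ runs over fundamental discriminants.

Apart from $1$, the fundamental discriminants are exactly the integers $D\equiv1,5,8,9,12,13\pmod{16}$ that are divisible by no odd prime square. We detect the last condition by summing $\mu(k)$ over odd $k$ with $k^2\mid D$. For each squarefree $k$ we obtain smoothed geometric sums with ratio $e(16k^2/q^3)\ne1$. The contribution of these rings is therefore
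$$\ll\sum_{k\ge1}\min(q^3,X/k^2)\ll q^{3/2}X^{1/2}.$$

We conclude that $S_q(X)=\rho X+O_\varepsilon(q^2X^{2/3+\varepsilon})$, where $\rho$ does not depend on $X$. To identify $\rho$, fix $q$ and let $X\to\infty$. By (F4) and partial summation, $\rho=C_1^\pm\widehat\phi_q(0)/\operatorname{vol}(\mathcal U_q)$. Lemma 3.4 completes the proof. ∎

*Proof of Theorem 1.1.* Let $\mathcal Q$ be the set of primes $q$ with $2H\le q^3\le4H$. If $H_0$ is large, then $|\mathcal Q|\gg H^{1/3}/\log H$, and $X$ is large too. For $q\in\mathcal Q$ we have $q^{9/2}\ll X^{1/3-3\varepsilon/2}$. The main term in Proposition 3.1 therefore dominates, and
$$|S_q(X)|\gg Xq^{-5/2}\gg XH^{-5/6}.\tag{3.5}$$

Put $\lambda_q=\pm q^{-3}$, so that $e(\lambda_q|D_K|)=e(D_K/q^3)$, and consider
$$J_q=\int\big(E(x+H)-E(x)\big)\,W(x/X)\,e(\lambda_qx)\,dx.$$
After $j$ integrations by parts, the contribution of $M$ is $O_j(X^{A+1}(H/X)^j)$. This is $O(1)$ for large $j$.

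The difference $N^\pm(x+H)-N^\pm(x)$ counts the fields for which $x=|D_K|-h$ with $0\le h<H$. Hence
$$J_q=\int_0^He(-\lambda_qh)\sum_Ke\Big(\frac{D_K}{q^3}\Big)W\Big(\frac{|D_K|-h}X\Big)dh+O(1)=S_q(X)\int_0^He(-\lambda_qh)\,dh+O(H^2).$$
In the last step we used that $O(X)$ fields occur, and that each weight changes by $O(H/X)$. Since $|\lambda_q|H\le\frac12$, the last integral has absolute value at least $2H/\pi$. By (3.5), $|J_q|\gg XH^{1/6}$.

The frequencies $\lambda_q$ are separated by $\gg H^{-4/3}\ge X^{-1}$. The Montgomery–Vaughan mean value theorem [MV], in its dual form, gives
$$X\int_X^{2X}|E(x+H)-E(x)|^2dx\gg\sum_{q\in\mathcal Q}|J_q|^2\gg\frac{X^2H^{2/3}}{\log H}.$$
This is the first assertion, and taking $H=X^{2/9-\varepsilon}$ gives the second. Finally, (1.2) implies (1.1): take $m=2$ and sum over $T$. ∎

## 4. Local conditions and the functional equation

Let $\mathcal F$ be any set of isomorphism classes of number fields of degree $d$ and signature $(r_1,r_2)$. Put
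$$\gamma(w)=\big(\pi^{-w/2}\Gamma(w/2)\big)^{r_1}\big((2\pi)^{-w}\Gamma(w)\big)^{r_2}.$$
For $K\in\mathcal F$, the function $\Lambda_K(w)=|D_K|^{w/2}\gamma(w)\zeta_K(w)$ is invariant under $w\mapsto1-w$. Its only poles are simple poles at $0$ and $1$.

We compare the counts $N_m(x,T)$ for $\mathcal F$ with a finite sum of proposed main terms. For each index $j$, let $C_j\in\mathbb R$ and $0<\kappa_j\le1$, and let $(\delta_{j,p})_p$ be probability distributions on splitting types. Define
$$E_m(x,T)=N_m(x,T)-\sum_jC_jx^{\kappa_j}\prod_{p\mid m}\delta_{j,p}(T_p),$$
$$G_j(w)=\prod_p\sum_T\delta_{j,p}(T)Z_T(p^{-w})=\sum_{n\ge1}\frac{b_j(n)}{n^w}.$$

Fix a nonzero function $U\ge0$ in $C_c^\infty((1,2))$. Fix also a polynomial $P(u,w)$ such that
$$P(u,1-w)=-P(u,w),\qquad P(u,0)=0,\tag{4.1}$$
and put
$$I_j=\frac{\kappa_jX^{\kappa_j}}{2\pi i}\int_{(2)}P\big(\kappa_j+\tfrac w2,w\big)\,\widetilde U\big(\kappa_j+\tfrac w2\big)\,\gamma(w)\,G_j(w)\,X^{w/2}\,dw.$$

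**Lemma 4.1.** *Let $\varepsilon>0$ and $1\le Y\le X$. Suppose that $|E_m(x,T)|\le Y$ for all squarefree $m\le X^{1/2+\varepsilon}$, all $T$ and all $x\in[X,2X]$. Then*
$$\sum_jC_jI_j\ll X^{1/2+2\varepsilon/3}\,Y.$$

*Proof.* Let $U_w(y)=P(-y\frac{d}{dy},w)U(y)$. This is a polynomial in $w$ whose coefficients lie in $C_c^\infty((1,2))$, and its Mellin transform in $y$ is $P(u,w)\widetilde U(u)$. Define
$$\Phi_n(x)=\frac1{2\pi i}\int_{(2)}U_w(x/X)\,\gamma(w)\Big(\frac{\sqrt x}n\Big)^wdw.$$
This function is supported in $[X,2X]$. Moving the contour to $\operatorname{Re}w=B$ shows that, for every $B>0$,
$$|\Phi_n(x)|+X|\Phi_n'(x)|\ll_B(\sqrt X/n)^B.\tag{4.2}$$

Write $\zeta_K(w)=\sum_nr_K(n)n^{-w}$. For every $K\in\mathcal F$,
$$\sum_nr_K(n)\Phi_n(|D_K|)=\frac1{2\pi i}\int_{(2)}U_w(|D_K|/X)\,\Lambda_K(w)\,dw=0.\tag{4.3}$$
Indeed, by (4.1) the integrand is entire and changes sign under $w\mapsto1-w$. It decays rapidly in vertical strips, so we may move the contour to $\operatorname{Re}w=\frac12$, where the integral vanishes.

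Now write
$$\sum_{\substack{K\in\mathcal F\\|D_K|<x}}r_K(n)=\sum_jC_jb_j(n)x^{\kappa_j}+\mathcal E_n(x).$$
The definition of the Mellin transform gives $\sum_nb_j(n)\int\Phi_n(x)\,d(x^{\kappa_j})=I_j$. Summing (4.3) over $K$ and integrating by parts, we obtain
$$\sum_jC_jI_j=\sum_{n\ge1}\int_X^{2X}\mathcal E_n(x)\,\Phi_n'(x)\,dx.\tag{4.4}$$

Let $m$ be the radical of $n$. The coefficient $r_K(n)$ depends only on the type of $K$ at the primes dividing $m$. For any $\eta>0$, both $r_K(n)$ and the number of such types are $O_\eta(n^\eta)$. Hence $\mathcal E_n(x)\ll_\eta n^\eta Y$ for $n\le X^{1/2+\varepsilon}$. By (4.2) with $B=\frac12$ and small $\eta$, these $n$ contribute $O(X^{1/2+2\varepsilon/3}Y)$ to (4.4).

The hypothesis with $m=1$ shows that $\mathcal F$ contains $O(X)$ fields with $|D_K|<2X$. So $\mathcal E_n(x)\ll nX$ for all $n$. By (4.2) with large $B$, the terms with $n>X^{1/2+\varepsilon}$ contribute $O(1)$. ∎

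It remains to show that the main terms violate this bound. From now on, let $h(w)=w(w-1)(2w-1)$.

*Proof of Theorem 1.4.* There is one main term, with $\kappa_1=1$ and $\delta_{1,p}=\delta_p$. Take $P(u,w)=h(w)$.

If $p$ is unramified with Frobenius $\sigma\in S_d$, then $Z_T(z)=\det(1-z\sigma)^{-1}$ in the permutation representation. Molien's formula gives
$$\frac1{d!}\sum_{\sigma\in S_d}\det(1-z\sigma)^{-1}=\prod_{k=1}^d(1-z^k)^{-1}.$$
Each $Z_T$ has constant term $1$. Our assumption on $\delta_p$ therefore gives, for $\operatorname{Re}w\ge\frac14$,
$$G_1(w)=R_1(w)\prod_{k=1}^d\zeta(kw),\qquad R_1(w)=\prod_p\big(1+O(p^{-1-\operatorname{Re}w})\big).$$
The function $R_1$ is holomorphic and bounded in this half-plane. Also $R_1(\frac13)>0$, because every Euler factor is positive at real $w>0$.

Move the contour in $I_1$ to $\operatorname{Re}w=\frac3{10}$. The poles at $1$ and $\frac12$ are cancelled by $h$. The pole at $\frac13$ is not, since $h(\frac13)$, $\gamma(\frac13)$, $\widetilde U(\frac76)$ and $\zeta(k/3)$ for $k\ne3$ are all nonzero. Hence
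$$I_1=cX^{7/6}+O(X^{23/20}),\qquad c\ne0.$$
For large $X$ and small $\varepsilon$, this contradicts the conclusion of Lemma 4.1 with $Y=X^{2/3-\varepsilon}$. So the hypothesis of the lemma fails, which is the first assertion. An error term $O(m^\omega X^{\theta+\varepsilon})$ then requires $\theta+\frac\omega2\ge\frac23$. ∎

For cubic fields, Roberts' term removes this obstruction, but it creates another one.

**Lemma 4.2.** *Let $G_2(w)=\prod_p\sum_T\beta_p(T)Z_T(p^{-w})$. Then*
$$G_2(w)=\zeta(w)\zeta(2w)\zeta(3w)\,\zeta(w+\tfrac13)\,\zeta(2w+\tfrac13)\,R_2(w),$$
*where $R_2$ is holomorphic and bounded for $\operatorname{Re}w\ge\frac14$, and $R_2(\frac13)>0$.*

*Proof.* Put $z=p^{-w}$ and $v=p^{-1/3}$. For the three unramified types, $(1-z)(1-z^2)(1-z^3)Z_T(z)$ equals, respectively,
$$1+2z+2z^2+z^3,\qquad1-z^3,\qquad1-z-z^2+z^3.$$
For the ramified types it is $1+O(|z|)$, and these types have $\beta_p$-mass $O(1/p)$.

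Average the three polynomials with the second weights in Section 2. The coefficients of $z$ and $z^2$ are both $v+v^2$, and the coefficient of $z^3$ is $0$. The sum of all five weights is $1+v+v^2+O(v^3)$. Therefore
$$(1-z)(1-z^2)(1-z^3)\sum_T\beta_p(T)Z_T(z)=1+v(z+z^2)+O(|z|/p).$$
Multiplying by $(1-vz)(1-vz^2)$ gives $1+O(v^2|z|^2+|z|/p)$. This is $1+O(p^{-7/6})$ for $\operatorname{Re}w\ge\frac14$, and it is positive for real $w$. ∎

*Proof of Theorem 1.3.* (i) Use the two main terms in (1.2), with $\kappa_1=1$ and $\kappa_2=\frac56$. Take
$$P(u,w)=h(w)\big(u-1-\tfrac w2\big)\big(u-\tfrac32+\tfrac w2\big).$$
The last two factors are interchanged by $w\mapsto1-w$, so (4.1) holds. We have
$$P\big(1+\tfrac w2,w\big)=0,\qquad P\big(\tfrac56+\tfrac w2,w\big)=-\tfrac16\,h(w)\big(w-\tfrac23\big).$$
Thus $I_1=0$.

In $I_2$, move the contour to $\operatorname{Re}w=\frac14$. By Lemma 4.2, $G_2$ has simple poles at $1$, $\frac23$ and $\frac12$, and all of them are cancelled by $P$. It has a double pole at $\frac13$, with leading coefficient $\frac16\zeta(\frac13)\zeta(\frac23)^2R_2(\frac13)\ne0$. The other factors of the integrand do not vanish there. Hence
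$$I_2=c'X\log X+O(X),\qquad c'\ne0.$$
Since $C_2^\pm\ne0$, this contradicts the conclusion of Lemma 4.1 with $Y=X^{1/2-\varepsilon}$, and the first assertion follows. The bound (1.2) then requires $\theta+\frac\omega2\ge\frac12$.

(ii) Put $a_K(p)=r_K(p)-1$. On the five splitting types it takes the values $2,0,-1,1,0$. Its mean is $O(1/p)$ under $\alpha_p$, and $p^{-1/3}+O(1/p)$ under $\beta_p$.

Let $Q=X^{1/2+\varepsilon/3}$. Let $Y$ be the maximum of $|E^\pm_{p_1p_2}(X,T)|$ over all $T$ and all distinct primes $p_1,p_2\in(Q,2Q]$. We expand a square, bound the diagonal terms trivially, and use $C_2^\pm<0$. For some $c''>0$ this gives
$$0\le\sum_{K\in\mathcal F^\pm(X)}\Big(\sum_{Q<p\le2Q}a_K(p)\Big)^2\le-c''\,\frac{X^{5/6}Q^{4/3}}{(\log Q)^2}+O\big(XQ+Q^2Y\big).$$
Since $X^{5/6}Q^{4/3}=X^{1+\varepsilon/9}Q$, the term $XQ$ is negligible. Therefore
$$Y\gg\frac{X^{5/6}Q^{-2/3}}{(\log X)^2}=\frac{X^{1/2-2\varepsilon/9}}{(\log X)^2}.$$
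For large $X$ we have $Y\ge X^{1/2-\varepsilon}$ and $p_1p_2\le4Q^2\le X^{1+\varepsilon}$. The bound (1.2) then requires $\theta+\omega\ge\frac12$. ∎
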